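\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dp}{\mathbb{D}^+}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\Refl}{\underline{\mathsf{R}}}
\newcommand{\Pp}{P'_{\varpi}}
\newcommand{\group}{\mathscr{G}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mb}{\breve{M}}
\newcommand{\Xb}{\breve{X}}
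\newcommand{\tu}{\underline{\tau}}
\newcommand{\gaux}{g_{\mathrm{aux}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Free boundary annuli from theta functions]{Free Boundary Minimal Annuli in the Unit 3-Ball from Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapouleas and McGrath on immersed free boundary minimal annuli near a chain of equatorial disks.
We write the surfaces with theta functions, reduce the free boundary condition to two equations at one point by counting zeros and poles, and solve these by the implicit function theorem in the plane.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The general framework}

A minimal surface in the closed unit ball $\B^3$ is called a free boundary minimal (FBM) surface if its boundary lies on $\Sph^2=\partial\B^3$ and it meets $\Sph^2$ at a right angle.
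Nitsche \cite{Nitsche} showed that immersed FBM disks are flat, and asserted that FBM annuli are rotational.
For embedded annuli this became a conjecture of Fraser and Li \cite{FL}.
It is proved in a recent preprint of Parise and Zhu \cite{PZ}, who also report independent work of Chodosh and Gianocca.

For immersed annuli the assertion is false, as two different constructions show.
Fern\'andez, Hauswirth and Mira \cite{FHM} start from the minimal surfaces with spherical curvature lines, which were classified by Dobriner \cite{Dobriner} and Wente \cite{Wente}.
They find FBM annuli among these through a phase space analysis of a Hamiltonian system and a study of a period map and a height map; see \cite{Cerezo, Toro} for later work in this direction.
Kapouleas and McGrath \cite{KM} use PDE gluing to join equatorial disks by small half-catenoids at the boundary.
Their theorem prescribes the small angle between consecutive disks and gives the shape of the surface precisely.
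Neither is part of the existence theorem in \cite{FHM}.

\subsection*{Brief discussion of the results}

We reprove the main theorem of \cite{KM} and its corollary as Theorem \ref{Tmain} and Corollary \ref{Cmain}.
For every small $\varpi>0$ we obtain an embedded minimal quadrilateral $\Mb$ in a wedge of $\B^3$ of angle $\pi/2+\varpi$, orthogonal to the sphere and to both faces of the wedge.
Repeated reflection in the faces produces an immersed FBM strip, which closes up to an annulus when $\varpi/\pi$ is rational.

One elementary formula, \ref{Tmain}(v), describes both the half-disk and the bridge up to an error $O(\tau^2\log^2\tau)$, where $\tau$ is the size of the bridge.
It implies the estimate by which \cite{KM} compares the minimal surface with an approximate solution.
We do not address uniqueness: our surface satisfies all the conclusions of the theorem of \cite{KM}, but we do not claim that it is the fixed point found there.

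\subsection*{Outline of strategy and main ideas}

We begin with an explicit family of minimal strips $X(s,t)$ depending on two parameters, the nome $q$ of a rectangular lattice and an angle $a$.
The main observation is Lemma \ref{Lone}: if such a strip is orthogonal to a sphere about the origin at one point of a line $t=L$, off the lines of symmetry, then it is orthogonal to that sphere along the whole line.
The reason is that the relevant quantities are even elliptic functions of $s$ with at most two poles, and the hypothesis gives them four zeros.

We may therefore test the boundary condition at a point far from the bridges.
There the family is analytic across $q=0$, where it becomes a plane.
This leaves two equations for $(a,L)$ whose Jacobian at $q=0$ is visibly invertible.
The angle $\varpi$ has a closed form, and the shape and embeddedness of $\Mb$ follow from the first two terms of the theta series.
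No linearized PDE, fixed point theorem in a function space, or Hamiltonian system is needed.

The strips themselves are not new.
They are Dobriner's surfaces, with the half-period shift introduced in \cite{FHM} to keep the ends away from the central curve.
The function $\psi$ below is Hermite's solution of the Lam\'e equation, and similar theta quotients are used for isothermic surfaces in \cite{BHS}.
Applying the implicit function theorem at a degenerate Riemann surface is an idea familiar from the work of Traizet \cite{Traizet}.
The limiting configuration, the function $G$ in \eqref{Emodel}, and the relation between $\tau$ and $\varpi$ were found in \cite{KM}.
Our contribution is the reduction to one point and the proof that results from it.
No result of the papers just cited is used.

\subsection*{Organization of the presentation}

Section \ref{Snot} fixes notation.
Section \ref{Sstrips} defines the strips, and Section \ref{Sfb} solves the free boundary condition.
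Section \ref{Sest} describes the fundamental domain and shows that it is embedded.
The main results are collected in Section \ref{Smain}.
The Appendix translates our estimate into the terms of \cite{KM}.

\section{Notation and conventions}
\label{Snot}

\subsection*{General notation}

\begin{notation}
Let $(x,y,z)$ be the coordinates of $\R^3$, $\ell$ the $y$-axis, $P=\{z=0\}$, $p=(1,0,0)$, and $\Dp=\B^3\cap P\cap\{x\ge0\}$.
The rotation $\Rot^\phi$ about $\ell$ multiplies $x+iz$ by $e^{i\phi}$, and
\[
\Pp:=\Rot^{\pi/2+\varpi}P=\{x\cos\varpi+z\sin\varpi=0\}.
\]
We write $\Refl_V$ for the reflection in a plane $V$.
The group $\group$ is generated by $\Refl_{\ell^\perp}$, and $\group^\varpi$ by $\Refl_{\ell^\perp}$, $\Refl_P$ and $\Refl_{\Pp}$.
The dot product is extended to $\C^3$ bilinearly, and $w=s+it$ is a complex variable.
\end{notation}

\begin{convention}
Constants in $O(\cdot)$ are independent of the small parameter $q$ and of the point.
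A function of $(s,t)$ is $O_\infty(f)$ if it and each of its partial derivatives are $O(f)$, with constants depending on the order of the derivative.
\end{convention}

\subsection*{Theta functions}

For real $q$ with $|q|<1$ let
\begin{equation}
\label{Etheta}
\begin{aligned}
A(w)&:=\sum_{n\in\Z}q^{n^2}e^{2nw}=1+2q\cosh2w+2q^4\cosh4w+\cdots,\\
B(w)&:=\frac12\sum_{n\in\Z}q^{n^2+n}e^{(2n+1)w}=\cosh w+q^2\cosh3w+q^6\cosh5w+\cdots.
\end{aligned}
\end{equation}
These functions are analytic in $(q,w)$, even in $w$, and real on both coordinate axes.
When $q>0$ we set
\[
K:=\tfrac12\log(1/q),\qquad \Lambda:=2K\Z+i\pi\Z .
\]
Inspecting the series and shifting the index gives
\begin{equation}
\label{Equasi}
\begin{gathered}
A(w+i\pi)=A(w),\qquad B(w+i\pi)=-B(w),\\
A(w+2K)=q^{-1}e^{2w}A(w),\qquad B(w+2K)=q^{-1}e^{2w}B(w).
\end{gathered}
\end{equation}
In Jacobi's notation $A(w)=\vartheta_3(iw,q)$ and $2q^{1/4}B(w)=\vartheta_2(iw,q)$.
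Put $w_0:=i\pi/2$.
For $q>0$ the zeros of $A$ are the points of $w_0+K+\Lambda$, those of $B$ are the points of $w_0+\Lambda$, and all are simple \cite[Chapter XXI]{WW}.
We also recall that, modulo its lattice, a nonzero elliptic function has as many zeros as poles, and that its residues add up to zero \cite[Chapter XX]{WW}.

\section{The minimal strips}
\label{Sstrips}

\subsection*{The Weierstrass data}

\begin{assumption}
The pair $(q,a)\in\R^2$ lies in a small neighborhood of $(0,\pi/4)$.
\end{assumption}

\begin{definition}[Weierstrass data]
\label{Ddata}
We define
\[
\psi(w):=e^{-i\mu w}\frac{A(w-ia)}{B(w)},\qquad
\gamma(w):=ic\,e^{-2i\mu w}\frac{B(w-2ia)}{B(w)},
\]
where $\mu$ and $c$ are the real numbers
\[
\mu:=\frac{A'(w_0-ia)}{iA(w_0-ia)},\qquad
c:=\frac{iA(w_0-ia)^2}{B'(w_0)B(w_0-2ia)}.
\]
On $\{|t|<\pi/2\}$ let $H$ be the primitive of $\psi(w)\psi(-w)$ with $H(0)=0$.
For $q>0$ let
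\begin{equation}
\label{Evarpi}
\varpi:=2a-\pi/2+2\mu K.
\end{equation}
\end{definition}

The function $H$ is odd, and
\begin{equation}
\label{Ereal}
\overline{\psi(w)}=\psi(-\bar w),\qquad \overline{\gamma(w)}=-\gamma(-\bar w),\qquad \overline{H(w)}=H(\bar w).
\end{equation}

\begin{lemma}[Properties of the data]
\label{Ldata}
For $q>0$ the following hold.
\begin{enumerate}
\item Translation by an element of $\Lambda$ multiplies $\psi$ and $\gamma$ by constants.
The factors for $\psi^2$ and $\gamma$ agree: they are $e^{2\pi\mu}$ for $i\pi$ and $e^{-i(\pi+2\varpi)}$ for $2K$.
\item $\gamma'=\psi^2$.
\item $H$ extends meromorphically to $\C$, with simple poles on $w_0+\Lambda$ and no others.
Translation by an element of $\Lambda$ adds a constant to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{Equasi}.
The function $B$ is odd about $w_0$, and $\mu$ is chosen so that $e^{-i\mu w}A(w-ia)$ has a critical point there.
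Hence $\psi=b/(w-w_0)+O(w-w_0)$ for some $b$.
By the choice of $c$, the residue of $\gamma$ at $w_0$ is $-b^2$.
So $f:=e^{2i\mu w}(\gamma'-\psi^2)$ is regular at $w_0$.
By (i) it satisfies $f(w+i\pi)=f(w)$ and $f(w+2K)=e^{-4ia}f(w)$.
It is therefore entire and bounded, hence constant, and it vanishes because $e^{-4ia}\ne1$.
This proves (ii).

By (i), $H'=\psi(w)\psi(-w)$ is elliptic.
Its only pole modulo $\Lambda$ is a double pole at $w_0$, which must have zero residue.
This proves (iii).
\end{proof}

\subsection*{The immersions}

\begin{definition}[The strips]
We define $X=(x,y,z):\{|t|<\pi/2\}\to\R^3$ by
\begin{equation}
\label{EX}
Z:=x+iz=\frac{\gamma(s+it)+\gamma(s-it)}2,\qquad y=\frac{H(s+it)-H(s-it)}{2i}.
\end{equation}
\end{definition}

The map $X$ is real analytic in $(q,a,s,t)$, also across $q=0$.
At $q=0$ we have $\mu=0$, $c=1/\sin2a$, $\psi=\sech w$, $H=\tanh w$ and $\gamma=\tanh w+i\cot2a$.
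Thus
\begin{equation}
\label{Eflat}
x+iy=\tanh w\quad\text{and}\quad z=\cot2a\qquad\text{when }q=0.
\end{equation}

\begin{lemma}[Properties of the strips]
\label{LX}
For $q>0$ the following hold.
\begin{enumerate}
\item The substitutions $t\mapsto-t$, $s\mapsto-s$ and $s\mapsto s+2K$ change $(Z,y)$ to $(Z,-y)$, $(-\bar Z,y)$ and $(e^{-i(\pi+2\varpi)}Z,y)$ respectively.
\item $X=\Gamma_+(s+it)+\Gamma_-(s-it)$, where $\Gamma_\pm$ are meromorphic maps to $\C^3$ whose poles are simple and lie in $w_0+\Lambda$, and $\Gamma_\pm'\cdot\Gamma_\pm'=0$.
\item $X$ is a conformal minimal immersion, and $\lambda:=|X_s|=|X_t|$ is given by
\begin{equation}
\label{Elambda}
2\lambda=\psi(s+it)\psi(-s+it)+\psi(s-it)\psi(-s-it).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{Ereal} and \ref{Ldata}.
The decomposition in (ii) holds with
\[
\Gamma_\pm(w)=\Big(\frac{\gamma(w)-\gamma(-w)}4,\ \pm\frac{H(w)}{2i},\ \frac{\gamma(w)+\gamma(-w)}{4i}\Big),
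\]
and $4\,\Gamma_\pm'\cdot\Gamma_\pm'=\gamma'(w)\gamma'(-w)-H'(w)^2=0$ by \ref{Ldata}(ii).
So $X$ is harmonic and weakly conformal, with
\[
\lambda^2=2|\Gamma_+'|^2=\tfrac14\big(|\psi(w)|^2+|\psi(-w)|^2\big)^2.
\]
By \eqref{Ereal} this is \eqref{Elambda}.
Finally $\lambda>0$, since a common zero of $A(w-ia)$ and $A(w+ia)$ would force $2ia\in\Lambda$.
\end{proof}

\section{The free boundary condition}
\label{Sfb}

\subsection*{Reduction to one point}

\begin{lemma}[One point suffices]
\label{Lone}
Let $q>0$, $0<s_0<K$ and $0<L<\pi/2$.
If $X=RX_t/\lambda$ at $(s_0,L)$ for some $R>0$, then $X=RX_t/\lambda$ at $(s,L)$ for every $s\in\R$.
\end{lemma}

\begin{proof}
Using \ref{LX}(ii) and \eqref{Elambda}, we extend $X$, $X_t$ and $\lambda$ to meromorphic functions of $s\in\C$.
By \ref{LX}(i),
\[
X\cdot X=y(s,t)^2-Z(s,t)Z(-s,t).
\]
For every $t$ this is even and $\Lambda$-periodic in $s$, because the constants in \ref{Ldata}(i) and (iii) cancel.
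The same is then true of its $t$-derivative $2X\cdot X_t$, and it is true of $\lambda$ by \eqref{Elambda}.

Now fix $t=L$.
Modulo $\Lambda$, the two summands $\Gamma_\pm(s\pm iL)$ of $X$ have their poles at the two distinct points $s=w_0\mp iL$.
Let $\Ecal$ be the space of even $\Lambda$-elliptic functions with at most simple poles at these points and no other poles.
Clearly $\lambda\in\Ecal$.
Moreover
\begin{equation}
\label{Ecount}
f\in\Ecal\ \text{ and }\ f'(s_0)=0\quad\Longrightarrow\quad f\text{ is constant},
\end{equation}
since $f-f(s_0)$ has at most two poles and has double zeros at the two distinct points $\pm s_0$.

The leading Laurent coefficient of $\Gamma_\pm'\cdot\Gamma_\pm'=0$ shows that the residues of $\Gamma_\pm$ are null vectors.
Hence $X\cdot X$ has no double poles and belongs to $\Ecal$.
Its derivative $2X\cdot X_s$ vanishes at $s_0$, so $X\cdot X\equiv R^2$ by \eqref{Ecount}.

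Differentiating in $s$ gives $X\cdot(\Gamma_+'+\Gamma_-')=0$, and therefore
\[
X\cdot X_t=iX\cdot(\Gamma_+'-\Gamma_-')=2iX\cdot\Gamma_+'=-2iX\cdot\Gamma_-'.
\]
At each pole of $X$ one of $\Gamma_\pm'(s\pm iL)$ is regular, so $X\cdot X_t\in\Ecal$.
The function $R\lambda-X\cdot X_t\in\Ecal$ is nonnegative on $\R$ by the Cauchy--Schwarz inequality, and it vanishes at $s_0$.
By \eqref{Ecount} it vanishes identically.
The equality case of Cauchy--Schwarz gives the conclusion.
\end{proof}

\subsection*{The choice of parameters}

\begin{prop}[Free boundary strips]
\label{Pfb}
There are real analytic functions $a(q)$ and $L(q)$, both equal to $\pi/4$ at $q=0$, with the following property.
For small $q>0$ take $a=a(q)$ and $L=L(q)$, and set
\[
R:=|X(1,L)|,\qquad \Xb:=R^{-1}\Rot^\varpi X.
\]
Then the following hold.
\begin{enumerate}
\item $\Xb$ maps $\{|t|<L\}$ into the interior of $\B^3$ and meets $\Sph^2$ orthogonally along $t=\pm L$.
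\item $\Xb$ intertwines the reflections in the lines $t=0$, $s=0$ and $s=K$ with $\Refl_{\ell^\perp}$, $\Refl_{\Pp}$ and $\Refl_P$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F(q,a,L)\in\R^2$ be the value of $\big(X\cdot X_s,\ \det(X,X_s,X_t)\big)$ at $(1,L)$.
From \eqref{Eflat} and $|\tanh w|^2=(\cosh2s-\cos2t)/(\cosh2s+\cos2t)$ we get
\[
F(0,a,L)=\left(\frac{2\sinh(2)\cos2L}{(\cosh(2)+\cos2L)^2},\ \frac{\cot2a}{|\cosh(1+iL)|^4}\right).
\]
At $a=L=\pi/4$ this vanishes, and its Jacobian in $(L,a)$ is diagonal and invertible.
The implicit function theorem gives $a(q)$ and $L(q)$ with $F=0$.
Then $X$ is a multiple of $X_t$ at $(1,L)$, and the multiple is positive because it is so at $q=0$.

For small $q>0$ we have $K>1$, and \ref{Lone} gives the boundary condition on $t=L$.
It holds on $t=-L$ by symmetry.
The function $|X|^2$ is strictly subharmonic and periodic in $s$, so $|X|<R$ for $|t|<L$.
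This proves (i).
Item (ii) follows from \ref{LX}(i); for the last reflection note that $e^{i\varpi}Z(2K-s,t)=\overline{e^{i\varpi}Z(s,t)}$.
\end{proof}

\section{The fundamental domain}
\label{Sest}

\subsection*{Estimates on the immersion}

From now on $q>0$ is small and $a$, $L$ are as in \ref{Pfb}.
We write points of $\R^3$ as pairs $(x+iy,z)$.

\begin{definition}
\label{DQ}
Let $Q:=[0,K]\times[-L,L]$ and $Q^+:=[-\frac12,K+\frac12]\times[-\frac9{10},\frac9{10}]$.
The \emph{fundamental domain} is $\Mb:=\Xb(Q)$.
We also set $\tau:=4q$, $\rho:=e^{-2s}$, $\xi:=\tanh w$, and
\begin{equation}
\label{Emodel}
\begin{gathered}
G(\xi):=1+\Re\Big(\xi\log\frac{1-\xi}{1+\xi}\Big),\\
\varphi(\xi):=\tau G(\xi)+\varpi\Re\xi=\tau+\Re\big((\varpi-2\tau w)\xi\big).
\end{gathered}
\end{equation}
\end{definition}

\begin{lemma}[Expansion of $\Xb$]
\label{Lexp}
The following hold.
\begin{enumerate}
\item $\varpi=\tau(2K-1)+O(q^2K^2)$.
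\item $\Xb=\big(\xi-2q^2e^{2\bar w},\ \varphi(\xi)\big)+O_\infty(q^2K^2)$ on $Q^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\pi/2-2a$.
By \ref{Pfb}, $\delta$ and $L-\pi/4$ are $O(q)$.
Definition \ref{Ddata} then gives $\mu=\tau+O(q^2)$, $c=1+O(q^2)$, and $\varpi=2\mu K-\delta=O(qK)$.

We work on the rectangle $-1\le s\le K+1$, $|t|\le1$.
There $|\cosh w|$ is comparable to $e^s$, and both $qe^{2w}$ and $(1-\xi)e^{2w}=1+\xi$ are bounded.
Keeping two terms of each series in \eqref{Etheta}, we find
\begin{align*}
B(w)/\cosh w&=1+q^2e^{2w}+O(q^2),\\
iB(w-2ia)/\cosh w&=\xi+i\delta-q^2e^{2w}+O(q^2),\\
A(w\mp ia)&=1\mp2iq\sinh2w+O(q^2e^{2s}).
\end{align*}
It follows that
\begin{align*}
H'&=A(w-ia)A(w+ia)/B(w)^2=\sech^2w+4q^2e^{2w}+O(q^2),\\
e^{i\varpi}\gamma&=e^{i(\varpi-2\mu w)}\big(\xi+i\delta-2q^2e^{2w}+O(q^2)\big).
\end{align*}
We integrate the first line and expand the exponential in the second:
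\begin{align*}
H&=\xi+2q^2e^{2w}+O(q^2K),\\
e^{i\varpi}\gamma&=\xi-2q^2e^{2w}+i\big(\delta+(\varpi-2\tau w)\xi\big)+O(q^2K^2).
\end{align*}
The errors are holomorphic, so Cauchy's estimates bound their derivatives on $Q^+$.
Hence by \eqref{EX}
\begin{equation}
\label{Epre}
R\Xb=\Big(\xi-2q^2e^{2\bar w},\ \delta+\Re\big((\varpi-2\tau w)\xi\big)\Big)+O_\infty(q^2K^2).
\end{equation}

It remains to find $\delta$ and $R$, which we do at two corners of $Q$.
On $s=0$ the last two coordinates of \eqref{Epre} are $y=\tan t$ and $z=\delta+2\tau t\tan t$, up to $O_\infty(q^2K^2)$.
At $t=L$ the boundary condition gives $zy_t=yz_t$, that is,
\[
\delta=2\tau\sin^2L+O(q^2K^2)=\tau+O(q^2K^2).
\]
At $w=K+iL$ we have $z=0$, so
\[
R=|1-\tau e^{-2iL}|+O(q^2K^2)=1+O(q^2K^2).
\]
Substituting in $\varpi=2\mu K-\delta$ and in \eqref{Epre} proves both items.
\end{proof}

The catenoid with center $p$, vertical axis and waist radius $\tau$ is parametrized by
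\begin{equation}
\label{Ecat}
\kappa(u):=\big(1-2e^{-2u}-2q^2e^{2\bar u},\ \tau v\big)=\big(1-\tau e^{-2i\Im u}\cosh v,\ \tau v\big),
\end{equation}
where $u\in\C$ and $v:=2(K-\Re u)$.

\begin{corollary}[The half-disk and the bridge]
\label{Cshape}
Let $u:=\frac12\log(1+e^{2w})$. On $Q^+$ the following hold.
\begin{enumerate}
\item $\Xb=(\xi,\varphi(\xi))+O_\infty(q^2K^2/\rho)$.
\item $\Xb=\kappa(u)+O_\infty(qK^2\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is immediate from \ref{Lexp}(ii).
For (ii) note that $\xi=1-2e^{-2u}$ and $e^{2\bar w}=e^{2\bar u}-1$.
Also $1-\xi$ and $u-w$ are $O_\infty(\rho)$, so \eqref{Emodel} and \ref{Lexp}(i) give $\varphi(\xi)=\tau v+O_\infty(qK\rho+q^2K^2)$.
Since $q=O(\rho)$ on $Q^+$, the claim follows from \ref{Lexp}(ii).
\end{proof}

\subsection*{Embeddedness}

\begin{lemma}[Embeddedness]
\label{Lemb}
The following hold on $Q$, where $\Xb=(x,y,z)$.
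\begin{enumerate}
\item $\Xb$ is injective.
\item $x\cos\varpi+z\sin\varpi>0$ for $s>0$, and $z>0$ for $s<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\xi=(\sinh2s+i\sin2t)/(\cosh2s+\cos2t)$ we see that $\Re\xi\ge\tanh s\ge0$ and $t\Im\xi\ge0$ on $Q$.

For (i) we compose $\Xb$ with a left inverse of $\kappa$.
Let $f(v):=v+\cosh v$ for $v\ge-\frac12$, so that $f$, $f'$ and $f''$ are comparable to $e^v$.
With $W:=1-x-iy$, set
\[
\Pi(x,y,z):=K-\frac12f^{-1}\Big(\frac{|W|+z}\tau\Big)-\frac i2\arg W.
\]
For $w\in Q$ the point $\kappa(u)$ has $v\ge-q$ and $|\arg W|\le2L$, and there $|W|$ and $|W|+z$ are comparable to $\rho$.
So $\Pi$ is defined on a ball about $\kappa(u)$ of radius comparable to $\rho$, where $D^k\Pi=O(\rho^{-k})$ for $k=1,2$.
By \eqref{Ecat}, $\Pi(\kappa(u))=u$.
Hence \ref{Cshape}(ii) shows that $\Pi\circ\Xb-u$ is $O(qK^2)$ in $C^1(Q)$.
Now $du/dw=(1+\xi)/2$ has real part at least $\frac12$.
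As in the Noshiro--Warschawski criterion, we integrate along the segment between distinct points $w_1,w_2\in Q$ and get
\[
\Re\frac{\Pi(\Xb(w_1))-\Pi(\Xb(w_2))}{w_1-w_2}\ge\frac12-O(qK^2)>0.
\]

For (ii), \ref{Lexp} gives $x\cos\varpi+z\sin\varpi=\Re\xi+O_\infty(q)$.
The error vanishes on $s=0$ by \ref{Pfb}(ii), so it is $O(q\tanh s)$, and the first inequality follows.
By \ref{Lexp} again,
\[
z/\tau=1+(2K-1-2s)\Re\xi+2t\Im\xi+O(qK^2),
\]
which is positive for $s\le K-\frac12$.
For $s\ge K-\frac12$ we have $z_s=-2\tau+O(q^2K^2)<0$ by \ref{Cshape}(ii), while $z=0$ on $s=K$.
\end{proof}

\section{The main theorem}
\label{Smain}

Items (i)--(iv) and (vi) below make up the main theorem of \cite{KM}.
The objects in (vi), which depend on fixed constants $\alpha\in(0,\frac12]$ and $\beta\in(0,1)$, are recalled in the Appendix.

\begin{theorem}[Main theorem]
\label{Tmain}
There is $\varpi_0>0$ such that every $\varpi\in(0,\varpi_0]$ admits a surface $\Mb$ with the following properties.
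\begin{enumerate}
\item $\Mb$ is a minimal disk with four corners, embedded in $\B^3$ and invariant under $\group$.
\item One side of $\Mb$ lies in $P$, one in $\Pp$, and the other two in $\Sph^2$.
\item The doubles $\Mb\cup\Refl_P\Mb$ and $\Mb\cup\Refl_{\Pp}\Mb$ are smooth embedded disks with corners.
\item $\Mb$ is orthogonal to $\Sph^2$ along its two spherical sides.
\item There is $\tau>0$, tending to zero with $\varpi$, such that $\varpi=\tau\log\frac4{e\tau}+O(\tau^2\log^2\tau)$ and $\Mb$ has a conformal parametrization
\[
\Xb=\Big(\tanh w-\frac{\tau^2}8e^{2\bar w},\ \tau G(\tanh w)+\varpi\Re\tanh w\Big)+O_\infty(\tau^2\log^2\tau)
\]
over the rectangle $0\le s\le\frac12\log\frac4\tau$, $|t|\le L$, where $L=\frac\pi4+O(\tau)$.
\item $\Mb=(M[\breve\zeta])_{\breve\phi}$ for some $\breve\zeta\in[-\tu,\tu]$ and some smooth $\group$-invariant function $\breve\phi$ on the initial surface $M[\breve\zeta]$ with $\|\breve\phi\|_{2,\beta,1/2}\le\tu^{1+\alpha/4}$.
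\end{enumerate}
\end{theorem}

\begin{proof}
With $a=a(q)$, the angle \eqref{Evarpi} is a continuous function of small $q>0$.
By \ref{Lexp}(i) it is positive and tends to zero with $q$.
It therefore takes every sufficiently small positive value.
Choose $q$ accordingly and let $\Mb$ be as in \ref{DQ}.

Items (i), (ii) and (iv) follow from \ref{LX}(iii), \ref{Pfb} and \ref{Lemb}(i).
By \ref{Pfb}(ii) the doubles in (iii) are the images of $[0,2K]\times[-L,L]$ and $[-K,K]\times[-L,L]$ under the immersion $\Xb$.
They are embedded because, by \ref{Lemb}, their halves are embedded and meet only along the common side.
Item (v) restates \ref{Lexp}, and (vi) is deduced from it in \ref{Lcompare}.
\end{proof}

\begin{corollary}[Annuli and strips]
\label{Cmain}
For $\varpi$ and $\Mb$ as in \ref{Tmain}, $\widehat M:=\group^\varpi\Mb$ is a smooth immersed FBM surface in $\B^3$.
If $\varpi/\pi$ is rational, it is a compact, properly immersed annulus which does not cover the critical catenoid.
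Otherwise it is a noncompact strip which is not properly immersed.
\end{corollary}

\begin{proof}
By \ref{Pfb}, $\widehat M$ is the image of the FBM immersion $\Xb:\R\times[-L,L]\to\B^3$.
If $\Rot^{\pi+2\varpi}$ has finite order $n$, then by \ref{LX}(i) this immersion descends to the annulus $(\R/2nK\Z)\times[-L,L]$.
Its image is not the critical catenoid, since $\Xb(0,0)=O(\tau)$.

Suppose now that the order is infinite.
A map from the strip to the compact ball cannot be proper.
If the image were compact, it would be invariant under all rotations about $\ell$.
Their orbits are transverse to $\Mb$ near $\Xb(1,0)$, so the image would contain an open subset of $\R^3$, which is impossible.
\end{proof}

\appendix
\section{Comparison with the initial surfaces}

We recall the definitions behind \ref{Tmain}(vi) from \cite[Sections 3--7]{KM}.
Let
\[
m:=|\log\varpi|,\qquad \tu:=\frac\varpi m\Big(\frac{4m}e\Big)^{-1/m}.
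\]
A parameter $\zeta\in[-\tu,\tu]$ determines $\tau=e^{\zeta/\varpi}\tu$, the function $\varphi$ of \eqref{Emodel}, and the number $\mathcal M:=\varpi+\tau\log(e\tau/4)$.
The metric $\gaux$ is a fixed, smooth, rotationally symmetric conformal metric on $\R^3$ which is cylindrical near $\Sph^2$.
Thus $\Sph^2$, $P$ and $\Pp$ are totally geodesic for it.
For a surface $S$ with Euclidean unit normal $\nu$, the graph $S_\phi$ is the image of $\exp^{\gaux}(\phi\nu)$.
Let $r$ be the distance from the vertical line through $p$.
The initial surface $M[\zeta]$ is built in three steps.

\begin{enumerate}[label=(\arabic*)]
\item Bend $\Dp$ by the map $\xi\mapsto\Rot^{\varpi\chi(\xi)}\xi$, and take the graph of $\varphi-\varpi\chi\Re\xi-\mathcal M\underline v$ over the result.
Here $\chi$ is a fixed cutoff function, equal to $1$ near $\ell$ and to $0$ near $p$, and $\underline v$ is a fixed smooth function supported near $p$.
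\item Near $p$ replace this graph by the part of the catenoid \eqref{Ecat} in $\B^3\cap\{z\ge0\}$.
The two graphing functions are interpolated by a cutoff at scale $\tau^\alpha$ on $2\tau^\alpha\le|1-\xi|\le3\tau^\alpha$.
\item Let $\Theta$ be the normal component of the position vector along the spherical boundary, and $\sigma$ the distance from that boundary.
Move the surface along $\nu$ by $-\sigma\Theta/\sqrt{1-\Theta^2}$ times a fixed cutoff function of $\sigma/r$.
\end{enumerate}

The last step makes the conormal radial along $\Sph^2$.
The surface is $\group$-invariant, and it is orthogonal to $P$ and $\Pp$ by the symmetries of the catenoid and of $G$.
The norm $\|\phi\|_{2,\beta,1/2}$ is the supremum of $r^{-1/2}$ times the local $C^{2,\beta}$ norm of $\phi$, taken in the metric rescaled by $r^{-2}$.

\begin{lemma}[Comparison]
\label{Lcompare}
For small $\varpi$, item \ref{Tmain}\textup{(vi)} holds with $\breve\zeta:=\varpi\log(\tau/\tu)$, where $\tau=4q$.
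\end{lemma}

\begin{proof}
Taking logarithms in \ref{Lexp}(i) gives $\log(1/\tau)=m+\log m+O(m^{-1}\log m)$.
Hence both $\varpi/\tau$ and $\varpi/\tu$ equal $m+\log(4m/e)+O(m^{-1}\log^2m)$.
It follows that $\log(\tau/\tu)=O(m^{-2}\log^2m)$, so $\tau/\tu\to1$ and $\breve\zeta/\tu\to0$.
The surface $M:=M[\breve\zeta]$ is thus defined.
It is built with our value of $\tau$, and $\mathcal M=O(q^2K^2)$.

Put $\eta:=\tau^{1+\alpha/2}K^2\rho^{1/2}$, and note that $\eta/\rho\to0$ uniformly on $Q^+$.
By \ref{Cshape}(ii), $r\circ\Xb$ and $|\Xb_s|$ are comparable to $\rho$, and $D\Xb=O_\infty(\rho)$.
So derivatives in $(s,t)$ are equivalent to derivatives at scale $r$.
Call a surface \emph{close} if it is the normal graph of a function of size $O_\infty(\eta)$ over part of $\Xb|_{Q^+}$.
By the inverse function theorem at scale $\rho$, any map $\Xb+O_\infty(\eta)$ parametrizes a close surface away from $\partial Q^+$.
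We check that each of the three steps produces a close surface.

In step (1) the bending displaces $\xi$ vertically by $\varpi\chi\Re\xi$, up to $O_\infty(\varpi^2)$, and tilts the normal by $O_\infty(\varpi)$.
The graphing function is $O_\infty(qK)$.
By Taylor's formula the graph is parametrized by $(\xi,\varphi(\xi))+O_\infty(q^2K^2)$.
On $r\ge\tau^\alpha$ we have $q^2K^2/\rho=O(\eta)$ because $\alpha\le\frac12$, so this graph is close there by \ref{Cshape}(i).

In step (2) we have $qK^2\rho=O(\eta)$ on $r\le4\tau^\alpha$, so the catenoid is close there by \ref{Cshape}(ii).
On the overlap the two graphing functions therefore differ by $O_\infty(\eta)$, and their interpolation is close as well.

In step (3), $\Theta=O_\infty(\eta/\rho)$ because the surface is close and $\Xb$ is orthogonal to $\Sph^2$.
The displacement is supported where $\sigma=O(\rho)$, so it is $O_\infty(\eta)$.
Thus $M$ is close.

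By the inverse function theorem again, a part of $\Xb|_{Q^+}$ is the graph $M_{\breve\phi}$ of a smooth function $\breve\phi=O_\infty(\eta)$.
This function is $\group$-invariant since both surfaces are.
The normal $\gaux$-geodesics from the four sides of $M$ remain in $\Sph^2$, $P$ and $\Pp$, which $\Xb$ crosses orthogonally along the four sides of $Q$.
Hence the part in question is exactly $\Mb$.
Finally, for small $\varpi$,
\[
\|\breve\phi\|_{2,\beta,1/2}\le C\tau^{1+\alpha/2}K^2\le\tu^{1+\alpha/4}.\qedhere
\]
\end{proof}

\end{document}
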